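\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Minimal growth on half-balls of subsolutions to fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study how slowly a subsolution of
$$
F(x,u,Du,D^2u)=0
$$
in a halfspace can grow when it is nonpositive on the boundary and the gradient term of $F$ is bounded by a nonnegative function $\Phi(x_n,|Du|)$. Earlier estimates compare the subsolution with a one-dimensional solution on spherical segments, which may have to be far wider than they are high. We prove a lower bound on half-balls, given by a first order ODE, under no monotonicity or Osgood condition. The bound is optimal for every $\Phi$ independent of $x_n$ and for every $\Phi$ nondecreasing in $|Du|$, also when the ellipticity degenerates monotonically. The one-dimensional rate turns out to be wrong in general. For $\Delta u+|Du|\,|\log|Du||\geq0$, the slowest growth of a subsolution which somewhere exceeds $x_n$ is $4\log R$, with sharp constant, although the corresponding one-dimensional solutions grow linearly.
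\end{abstract}

\section{Introduction}

\noindent
This paper concerns subsolutions of
\begin{align}\label{eq:main}
F(x,u,Du,D^2u)=0\tag{$\star$}
\end{align}
in $\R^n_+=\{x=(x',x_n):x_n>0\}$, $n\geq2$, which are nonpositive on the boundary. Let $X^\pm$ denote the positive and negative parts of a symmetric matrix $X$. Our standing assumption is the following.
\begin{itemize}
\item[] We have $F(x,r,p,X)\geq F(x,r',p,Y)$ if $r\geq r'$ and $X\leq Y$, and
\begin{align}\label{eq:structure}
-F(x,0,p,X)\leq\Phi(x_n,|p|)+\Lambda(x_n)\Tr(X^+)-\lambda(x_n)\Tr(X^-),\tag{$\star\star$}
\end{align}
where $\Phi:[0,\infty)^2\to[0,\infty)$ and $\lambda,\Lambda:[0,\infty)\to(0,\infty)$ are continuous and $\lambda\leq\Lambda$.
\end{itemize}
Lundstr\"om \cite{L22} studied such equations with $\Phi$ evaluated at $|x|$ and nonincreasing in that variable, with $\lambda$ nonincreasing and $\Lambda$ nondecreasing, and under an Osgood condition. For $\Phi\geq0$ this is a special case of \eqref{eq:structure}.

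Let $U_\nu(x_n)$ be the one-dimensional solution which leaves the boundary with slope $\nu$, and suppose that $u\geq U_\nu$ at a point of the $x_n$-axis. Theorem 2.1 of \cite{L22} concerns the supremum of $u$ over the spherical segments
\begin{align}\label{eq:segment}
D(R)=\{x\in\R^n_+:|x+\gamma e_n|<R+\gamma\},\qquad\gamma=\gamma(R).
\end{align}
It bounds the derivative of this supremum from below, asymptotically, by $U_\nu'(R)$ times a limit formed from two ODEs. D\"uzg\"un, Lundstr\"om and Olofsson \cite{DLO26} recently extended the theorem, on the same segments, to terms depending on $u$ and to blow-up. To make the limit positive one chooses $\gamma$ large, exponentially large in the application to the $p(x)$-Laplace equation, and the sharpness obtained in \cite{L22} disregards the shape of $D(R)$. The classical Phragm\'en--Lindel\"of theorem is instead a statement about
$$
M(R)=\max_{\overline{B_R^+}}u,\qquad B_R^+=\{x\in\R^n_+:|x|<R\}.
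$$
We keep this meaning of $M$ throughout. Does $M(R)$ always grow at least like $U_\nu(R)$, and if not, what is its minimal growth?

In Section \ref{sec:res} we define a function $\G_\nu(R)$ from a first order ODE and prove that $M(R)\geq\G_\nu(R/(3\sqrt n))$ under \eqref{eq:structure} alone (Theorem \ref{th:lower}). We then construct subsolutions showing that no better rate holds (Theorem \ref{th:upper} and Corollary \ref{cor:iff}). The construction covers every $\Phi=\Phi(s)\geq0$, with $\lambda$ and $\Lambda$ as in \cite{L22}. If moreover $\lambda$ and $\Lambda$ are constant, then $\G_\nu(R)$ is the root $m$ of
\begin{align}\label{eq:root}
m=\int_0^\nu\frac{\lambda s\,ds}{\Phi(s)+\Lambda m/R^2}.
\end{align}

Section \ref{sec:applic} contains the consequences. The first question has a negative answer, even for the Laplacian with a gradient term. Linear growth on half-balls requires $\Phi$ to vanish on a set of positive measure, whereas a single zero can make $U_\nu$ grow linearly. For $\Phi=s|\log s|$ the minimal growth is logarithmic, and the exponential widening of $D(R)$ cannot be avoided. The answer is positive for uniformly elliptic equations with $\Phi$ nondecreasing in $s$. If $\Phi/s$ is nondecreasing, then in the uniformly elliptic setting of \cite{L22} the derivative estimate also holds on half-balls. Section \ref{sec:limits} shows that optimality can fail for a general $\Phi(t,s)$ and lists what we leave open. In particular, we do not treat the superlinear growth caused by a negative $\Phi$.

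The reduction to an ODE by means of a strict classical supersolution is taken from \cite{L22}, but our barrier is different. It is an envelope of solutions of the eikonal equation $|DV|=S(x_n)$, a classical construction in first order PDEs (see \cite[Section 3.1]{E10}). Since $|DV|$ depends only on $x_n$, the gradient term is known exactly and needs no monotonicity. With other parameters the same function is a subsolution, and this gives the examples.

The subject goes back to Phragm\'en--Lindel\"of \cite{PL08}. Linear equations were treated by Gilbarg \cite{G52}, Hopf \cite{H52} and Serrin \cite{S54}, the $p$-Laplace equation by Lindqvist \cite{L85}, and variable exponents by Adamowicz \cite{A14}. For fully nonlinear equations we refer to Capuzzo-Dolcetta--Vitolo \cite{CDV07} and to Armstrong--Sirakov--Smart \cite{ASS12}, who found the sharp rates for homogeneous equations in cones. Julin \cite{J13} proved a Harnack inequality for nonhomogeneous gradient terms, and Fabricius--Lundstr\"om \cite{FL26} obtained sharp decay estimates in thin domains.

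\subsection*{Preliminaries}

We put $\kappa=\Lambda/\lambda\geq1$. The notation $A\lesssim B$ means that $A\leq cB$, for large $R$ or small $\eps$ as appropriate, and $A\asymp B$ means $A\lesssim B\lesssim A$. At a point $x$ we write
$$
\M(X)=\Lambda(x_n)\Tr(X^+)-\lambda(x_n)\Tr(X^-)=\max_{\lambda(x_n)I\leq B\leq\Lambda(x_n)I}\Tr(BX).
$$
Subsolutions are upper semicontinuous viscosity subsolutions \cite{CIL92}. We call $u$ \emph{admissible} if it is a subsolution in $\R^n_+$ of some equation \eqref{eq:main} satisfying the standing assumption, and $\limsup_{x\to y}u(x)\leq0$ for all $y\in\partial\R^n_+$. We then set $u=0$ on $\partial\R^n_+$. Admissibility is preserved by translations in $x'$.

\begin{lemma}\label{le:comp}
Let $u$ be admissible and let $\Omega\subset\R^n_+$ be bounded and open. Suppose that $V\in C^2(\Omega)\cap C(\overline\Omega)$ is nonnegative and $\M(D^2V)+\Phi(x_n,|DV|)<0$ in $\Omega$. If $u\leq V$ on $\partial\Omega$, then $u\leq V$ in $\Omega$.
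\end{lemma}

\noindent
{\bf Proof.}
At a positive interior maximum of $u-V$ we would have $u>0$, and hence $F(x,0,DV,D^2V)\leq F(x,u,DV,D^2V)\leq0$. This contradicts \eqref{eq:structure}. $\hfill\Box$\\

All our examples are subsolutions of the extremal equation
\begin{align}\label{eq:extremal}
-\M(D^2u)-\Phi(x_n,|Du|)=0,
\end{align}
which is of type \eqref{eq:main}. Being a subsolution of \eqref{eq:extremal} is a local property, preserved by maxima, and smooth subharmonic functions have it. So does a $C^1$ function which is $C^2$ up to both sides of finitely many planes $x_n=\text{const}$ and is a classical subsolution off them. Indeed, the Hessian of a test function touching from above on such a plane dominates the one-sided Hessians.

\begin{lemma}\label{le:extend}
Let $v$ be a continuous subsolution of \eqref{eq:extremal} in $B^+_{bR}$ with $0\leq v\leq ax_n$, where $b>1$. If $a'(1-1/b)>a$, then \eqref{eq:extremal} has a continuous subsolution $u$ in $\R^n_+$ with $0\leq u\leq a'x_n$ and $u=v$ in $B_R^+$.
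\end{lemma}

\noindent
{\bf Proof.}
The function $k=a'x_n(1-R/|x|)$ satisfies $\Delta k=a'(n-1)Rx_n|x|^{-3}\geq0$. It is negative in $B_R^+$ and exceeds $ax_n$ near $\{|x|=bR\}\cap\R^n_+$. Take $u=\max\{v,k\}$ in $B^+_{bR}$ and $u=k$ elsewhere. $\hfill\Box$

\section{Characterizing the minimal growth by an ordinary differential equation}
\label{sec:res}

For $\nu,\eps>0$ let $f_{\nu,\eps}$ be the smallest solution of
\begin{align}\label{eq:ODE}
\frac{df}{dt}=-\frac{\Phi(t,f)}{\lambda(t)}-\eps\kappa(t),\qquad f(0)=\nu,
\end{align}
continued by $0$ after it reaches $0$. We use freely the comparison of solutions with functions satisfying a strict differential inequality, which needs no uniqueness. As $\eps\downarrow0$, the functions $f_{\nu,\eps}$ increase to a function $f_\nu$ which, while positive, is the smallest solution of \eqref{eq:ODE} with $\eps=0$. Put $U_\nu(t)=\int_0^tf_\nu$. Then $U_\nu$ is concave, $U_\nu(x_n)$ is admissible, and
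\begin{align}\label{eq:strict}
\int_0^tf_{\nu,\eps}<U_\nu(t)\leq\nu t\qquad\text{for all }t>0.
\end{align}
We define
\begin{align}\label{eq:G}
I_\nu(\eps)=\int_0^\infty f_{\nu,\eps}(t)\,dt,\qquad
\G_\nu(R)=\sup_{\eps>0}\,\min\{I_\nu(\eps),\,\eps R^2\}.
\end{align}
The function $\G_\nu$ is positive and nondecreasing, and it tends to $\sup U_\nu$. Since $I_\nu(\eps)\leq\nu^2/(2\eps)$, the definition also gives
\begin{align}\label{eq:doubling}
\G_\nu(R)\leq\nu R,\qquad\G_\nu(AR)\leq A^2\G_\nu(R)\quad\text{for }A\geq1.
\end{align}
If $I_\nu$ is continuous, then $\G_\nu(R)$ is the unique root of $m=I_\nu(m/R^2)$.

\begin{theorem}\label{th:lower}
Let $u$ be admissible and suppose that $u(\bar x)\geq U_\nu(\bar x_n)$ for some $\nu>0$ and some $\bar x\in\R^n_+$ on the $x_n$-axis. Then
$$
M(R)\geq\G_\nu\Big(\frac{R}{3\sqrt n}\Big)\geq\frac{\G_\nu(R)}{9n}\qquad\text{for all }R>\bar x_n.
$$
\end{theorem}

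For the converse we assume that
\begin{align}\label{eq:mono}
\kappa(t)\ \text{ and }\ \Phi(t,s)/\lambda(t)\ \text{ are nondecreasing in }t.
\end{align}
This holds if $\lambda$ is nonincreasing, $\Lambda$ is nondecreasing, and $\Phi$ is independent of $t$ or nondecreasing in $t$. The dependence on $s$ is unrestricted.

\begin{theorem}\label{th:upper}
Assume \eqref{eq:mono} and let $0<\nu<\mu$. Let $E\subset(0,\infty)$ be unbounded and let $\omega:E\to[1,\infty)$ tend to infinity as $R\to\infty$. Then \eqref{eq:extremal} has a continuous subsolution $u$, with $0\leq u\leq\mu x_n$ in $\R^n_+$ and $u\geq\nu x_n$ near the origin, such that
$$
M(R_j)\leq(1+o(1))\,\G_\mu\big(\omega(R_j)R_j\big)
$$
along a sequence $R_j\in E$ tending to infinity.
\end{theorem}

For $\nu\geq0$, let $\mathcal S_\nu$ be the class of admissible $u$ such that $u(\bar x)\geq U_\mu(\bar x_n)$ for some $\mu>\nu$ and some $\bar x\in\R^n_+$. By \eqref{eq:strict}, $\mathcal S_0$ consists of all admissible functions that are positive somewhere. The two theorems identify all growth estimates valid in these classes.

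\begin{corollary}\label{cor:iff}
Assume \eqref{eq:mono}, let $\nu\geq0$ and let $\Psi$ be a positive function. Then
$$
\liminf_{R\to\infty}\frac{M(R)}{\Psi(R)}>0\quad\text{for every }u\in\mathcal S_\nu
$$
if and only if $\Psi\lesssim\G_\mu$ for every $\mu>\nu$.
\end{corollary}

Theorem \ref{th:lower} contains, up to a dimensional constant, the lower bounds for $M$ that the segments \eqref{eq:segment} give when $\Phi\geq0$, for any choice of $\gamma$. Indeed, the argument of \cite{L22,DLO26} yields $\sup_{D(\ell)}u\geq m:=\int_0^\ell g$, where $g'=-\Phi(t,g)/\lambda-n\kappa g/\gamma$ and $g(0)=\nu$. The smallest half-ball containing $D(\ell)$ has radius $\rho=(\ell^2+2\ell\gamma)^{1/2}$. With $\eps=m/(2\ell\gamma)$ we have $g\leq f_{\nu,\eps}$ as long as $g\geq m/(2\ell)$. Hence $I_\nu(\eps)\geq m/2$, and $\G_\nu(\rho)\geq m/2$.

Both theorems rest on the following construction.

\begin{lemma}\label{le:barrier}
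Let $\delta>0$, let $S\in C^1([0,T])$ be nonnegative and nonincreasing, and put $H(t)=\int_0^tS$. For $0\leq x_n\leq T$ define
\begin{align}\label{eq:V}
V(x)=\max_{p\in\R^{n-1},\ |p|\leq S(x_n)}\Big\{p\cdot x'-\frac{|p|^2}{2\delta}+\int_0^{x_n}\sqrt{S(t)^2-|p|^2}\,dt\Big\}.
\end{align}
Then $V$ is continuous and the maximizer $p=p(x)$ is unique. With $\sigma(t)=(S(t)^2-|p|^2)^{1/2}$ the following holds.
\begin{itemize}
\item[$(i)$] $H(x_n)+|p|^2/(2\delta)\leq V(x)\leq H(x_n)+\delta|x'|^2/2$.
\item[$(ii)$] If $0<x_n<T$ and $|p|<S(x_n)$, then $V$ is $C^2$ near $x$, $|DV|=S(x_n)$, and
$$
D^2V=\frac{S(x_n)S'(x_n)}{\sigma(x_n)}\,e_n\otimes e_n+J^{\mathsf T}QJ.
$$
Here $J$ is the $(n-1)\times n$ matrix $(I,-p/\sigma(x_n))$, and $Q$ is symmetric with
$$
\Big(\frac1\delta+\int_0^{x_n}\frac{S^2}{\sigma^3}\,dt\Big)^{-1}I\leq Q\leq\delta I.
$$
\item[$(iii)$] If $0<x_n<T$ and $2n\delta\,(V(x)-H(x_n))<S(x_n)^2$, then $(ii)$ applies, and
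\begin{gather*}
\M(D^2V)<\lambda(x_n)S'(x_n)+n\delta\Lambda(x_n),\\
|x|\leq\sqrt{2(V(x)-H(x_n))/\delta}+\sqrt2\,x_n.
\end{gather*}
\end{itemize}
If $S$ is continuous and piecewise $C^1$, the same is true, except that in $(ii)$ $V$ is only $C^1$ across the levels where $S'$ jumps, and $C^2$ up to each side of them.
\end{lemma}

\noindent
{\bf Proof.}
Denote the expression in braces by $W(x,p)$. The substitution $p=S(x_n)q$, $|q|\leq1$, shows that $V$ is continuous. Since $W(x,p)+|p|^2/(2\delta)$ is concave in $p$, the maximizer is unique and satisfies $W(x,0)\leq W(x,p)-|p|^2/(2\delta)$. This is the first inequality in $(i)$. The second follows from $\sigma\leq S$ and Young's inequality.

If $|p|<S(x_n)$, then $\sigma>0$ on $[0,x_n]$ and $D_pW=0$, that is,
\begin{align}\label{eq:ray}
x'=\frac p\delta+\int_0^{x_n}\frac{p}{\sigma(t)}\,dt.
\end{align}
The matrix
$$
N=-D_p^2W=\Big(\frac1\delta+\int_0^{x_n}\frac{dt}{\sigma}\Big)I+\Big(\int_0^{x_n}\frac{dt}{\sigma^3}\Big)p\otimes p
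$$
lies between $\delta^{-1}I$ and $(\delta^{-1}+\int_0^{x_n}S^2\sigma^{-3}dt)I$. By the implicit function theorem and concavity, the maximizer is $C^1$ near $x$, with
$$
D_{x'}p=Q:=N^{-1},\qquad\partial_np=-Qp/\sigma(x_n).
$$
Now $DV=D_xW=(p,\sigma(x_n))$, which has length $S(x_n)$. Differentiating once more gives $(ii)$. Only this last step uses $S'$, which proves the final assertion of the lemma.

In $(iii)$, the hypothesis and $(i)$ give $|p|^2<S(x_n)^2/n$. Thus $|p|^2/\sigma^2<1/(n-1)$ and $1\leq S/\sigma\leq\sqrt2$ on $[0,x_n]$. The matrix $J^{\mathsf T}QJ$ is nonnegative, with trace at most $\delta(n-1+|p|^2/\sigma^2)<n\delta$, and $SS'/\sigma\leq S'\leq0$. The first inequality follows since $\M$ is subadditive. By \eqref{eq:ray},
$$
x=(p/\delta,0)+\int_0^{x_n}(p/\sigma,1)\,dt.
$$
The integrand has length $S/\sigma$, so $(i)$ gives the second inequality. $\hfill\Box$\\

\noindent
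{\bf Proof of Theorem \ref{th:lower}.}
Fix $\eps>0$ and put $m=\min\{I_\nu(\eps),\eps R^2/(9n)\}$. By \eqref{eq:G} and \eqref{eq:doubling} it suffices to prove that $M(R)\geq m$. Let $S=f_{\nu,\eps}$, and let $T$ be the first time at which $H(T)=m$. Define $V$ by \eqref{eq:V} with $\delta=\eps/n$, and set
$$
\Omega=\{x:0<x_n<T,\ V(x)<m\}.
$$
Since $S'\leq-\eps$ on $[0,T]$, we have $S(t)\geq\eps(T-t)$, so that $T\leq\sqrt{2m/\eps}$. We also have
$$
S(t)^2\geq-2\int_t^TSS'\geq2\eps\,(m-H(t)).
$$
Therefore Lemma \ref{le:barrier}$(iii)$ applies at every point of $\Omega$. Together with \eqref{eq:ODE} it gives
$$
\M(D^2V)+\Phi(x_n,|DV|)<\lambda S'+\eps\Lambda+\Phi(x_n,S)=0\quad\text{in }\Omega.
$$
It also gives $|x|\leq(\sqrt{2n}+2)\sqrt{m/\eps}<R$ in $\Omega$, because $\sqrt{2n}+2<3\sqrt n$.

Suppose that $M(R)<m$. By Lemma \ref{le:barrier}$(i)$ we have $V\geq0$ everywhere and $V\geq m$ on $\partial\Omega\cap\R^n_+$. Hence $u\leq V$ in $\Omega$ by Lemma \ref{le:comp}. If $\bar x_n<T$, then $V(\bar x)=H(\bar x_n)<m$, so $\bar x\in\Omega$ and $u(\bar x)\leq H(\bar x_n)<U_\nu(\bar x_n)$ by \eqref{eq:strict}. If $\bar x_n\geq T$, then $M(R)\geq u(\bar x)\geq U_\nu(T)\geq m$. Both cases are contradictory. $\hfill\Box$\\

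The proof also allows the dependence on $u$ considered in \cite{DLO26}. Suppose that \eqref{eq:structure} holds with $F(x,r,p,X)$ on the left and a continuous $\Phi(x_n,r,|p|)\geq0$ on the right, for all $r\geq0$. Let $H$ solve $\lambda H''+\Phi(t,H,H')+\eps\Lambda=0$, $H(0)=0$, $H'(0)=\nu$, until $H'$ vanishes, and continue it as a constant. If $u(\bar x)>H(\bar x_n)$ at a point of the axis, then $M(R)\geq\min\{\max H,\eps R^2/(9n)\}$ for $R>\bar x_n$. The only change is in Lemma \ref{le:comp}, where $u>V\geq H(x_n)$ lets us evaluate $F$ at $r=H(x_n)$ instead of $r=0$.

We turn to the examples. The next lemma slows down a given subsolution at one large scale, leaves it unchanged near the origin, and increases its slope bound by an arbitrarily small amount.

\begin{lemma}\label{le:slow}
Assume \eqref{eq:mono} and that $\G_\mu$ is unbounded. Let $0<\alpha<\alpha'\leq\mu$ and $\eta,r>0$, and let $u$ be a continuous subsolution of \eqref{eq:extremal} in $\R^n_+$ with $0\leq u\leq\alpha x_n$. Then there is $A\geq1$ such that, for every sufficiently large $R$, \eqref{eq:extremal} has a continuous subsolution $\tilde u$ in $\R^n_+$ with
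$$
0\leq\tilde u\leq\alpha'x_n,\qquad\tilde u=u\ \text{ in }B_r^+,\qquad\tilde u\leq(1+\eta)\G_\mu(AR)\ \text{ in }B_R^+.
$$
\end{lemma}

\noindent
{\bf Proof.}
Put $a=(\alpha+\alpha')/2$ and fix $b>1$ with $\alpha'(1-1/b)>a$. Fix $\theta\in(0,1/2]$ so that $\beta=\sqrt{1-\theta^2}$ satisfies $1/\beta\leq1+\eta/2$. Then take $A$ so large that
\begin{align}\label{eq:A}
\frac{4b\mu}{\theta A}\leq a,\qquad\frac{4b^2}{A^2}\Big(\frac{\mu}{a-\alpha}+\frac1\theta\Big)\leq\frac\eta2.
\end{align}
Given $R$, let $m=\G_\mu(AR)$ and
$$
\rho=bR,\quad\eps=\frac{2m}{(AR)^2},\quad\delta=2\eps,\quad s_0=\frac{\delta\rho}{\theta},\quad h=\frac{\delta\rho^2}{a-\alpha}.
$$
Then $\delta\rho^2=4b^2m/A^2$. We have $I_\mu(\eps)\leq m$ by \eqref{eq:G}, and $s_0\leq a$ by \eqref{eq:doubling} and \eqref{eq:A}. Define
$$
S(t)=\max\big\{s_0,\ \min\{a,\ f_{\mu,\eps}(\beta(t-h)^+)\}\big\}.
$$
This function is continuous, nonincreasing and piecewise $C^1$, and $S=a$ on $[0,h]$. By \eqref{eq:A},
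\begin{align}\label{eq:height}
H(\rho)\leq s_0\rho+\mu h+I_\mu(\eps)/\beta\leq(1+\eta)m.
\end{align}
Let $V$ be given by \eqref{eq:V} with $T=\rho$.

We claim that $V$ is a subsolution of \eqref{eq:extremal} in $B_\rho^+$. Lemma \ref{le:barrier}$(i)$ gives $|p|\leq\delta|x'|\leq\theta s_0$ there, so $(ii)$ applies and $\sigma\geq\beta S$. Consequently
$$
\int_0^{x_n}\frac{S^2}{\sigma^3}\,dt\leq\frac{\rho}{\beta^3s_0}=\frac{\theta}{\beta^3\delta}\leq\frac1\delta,\qquad\text{and so}\qquad Q\geq\eps I.
$$
Taking $B=\lambda I+(\Lambda-\lambda)e_1\otimes e_1$ and using $J^{\mathsf T}QJ\geq0$, we find
$$
\M(D^2V)\geq\Tr(BD^2V)\geq\lambda\frac{SS'}{\sigma}+\Lambda Q_{11}\geq\frac{\lambda S'}{\beta}+\eps\Lambda.
$$
Off the jumps of $S'$, either $S'(t)=0$ or, with $\tau=\beta(t-h)\leq t$,
$$
\frac{S'(t)}\beta=-\frac{\Phi(\tau,S(t))}{\lambda(\tau)}-\eps\kappa(\tau)\geq-\frac{\Phi(t,S(t))}{\lambda(t)}-\eps\kappa(t)
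$$
by \eqref{eq:mono}. In both cases $\M(D^2V)+\Phi(x_n,|DV|)\geq0$, which proves the claim.

The subsolution $w=V-\delta\rho^2/2$ satisfies, in $B_\rho^+$,
\begin{align}\label{eq:w}
H(x_n)-\frac{\delta\rho^2}2\leq w\leq H(x_n)-\frac\delta2(\rho^2-|x'|^2)\leq H(x_n)\leq ax_n.
\end{align}
Where $x_n\geq h$ we thus have $w\geq ah-\delta\rho^2/2>\alpha h$. In particular $w>u$ on $x_n=h$. Hence
$$
v=\max\{u,w\}\ \text{ for }x_n\leq h,\qquad v=w\ \text{ for }x_n>h,
$$
is a continuous subsolution in $B_\rho^+$ with $0\leq v\leq ax_n$. Moreover, $v\leq\max\{\alpha h,H(\rho)\}\leq(1+\eta)m$ by \eqref{eq:height}. Since $\G_\mu$ is unbounded, $\delta\rho^2\to\infty$ as $R\to\infty$. For large $R$ we therefore have $h>r$ and, by \eqref{eq:w}, $w\leq0$ in $B_r^+$. So $v=u$ in $B_r^+$, and Lemma \ref{le:extend} provides $\tilde u$. $\hfill\Box$\\

\noindent
{\bf Proof of Theorem \ref{th:upper}.}
If $\G_\mu$ is bounded, take $u=U_\mu(x_n)$, since then $M(R)\leq\sup U_\mu=\lim\G_\mu$. Otherwise choose $\nu=\alpha_0<\alpha_1<\dots<\mu$ and start from $u_0=\nu x_n$ and $R_0=1$. For $j\geq1$ apply Lemma \ref{le:slow} to $u_{j-1}$, with $\alpha=\alpha_{j-1}$, $\alpha'=\alpha_j$, $\eta=1/j$ and $r=R_{j-1}$. We use a radius $R_j\in E$ so large that $R_j>R_{j-1}+1$ and $\omega(R_j)\geq A$, and call the resulting function $u_j$. Since $u_j=u_{j-1}$ in $B^+_{R_{j-1}}$, the sequence is eventually constant on every bounded set. Its limit $u$ is a subsolution with $0\leq u\leq\mu x_n$, $u=\nu x_n$ in $B_1^+$, and $M(R_j)\leq(1+1/j)\G_\mu(\omega(R_j)R_j)$. $\hfill\Box$\\

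\noindent
{\bf Proof of Corollary \ref{cor:iff}.}
If $u(\bar x)\geq U_\mu(\bar x_n)$, apply Theorem \ref{th:lower} in the half-ball of radius $R/2$ centred at $(\bar x',0)$. This gives
\begin{align}\label{eq:translated}
M(R)\geq\G_\mu\big(R/(6\sqrt n)\big)\geq\G_\mu(R)/(36n)\quad\text{for large }R,
\end{align}
and proves sufficiency. Conversely, suppose that for some $\mu>\nu$ we have $\Psi/\G_\mu\to\infty$ along an unbounded set $E$, on which we may assume $\Psi\geq\G_\mu$. Apply Theorem \ref{th:upper} with $(\nu+\mu)/2$ in place of $\nu$ and with $\omega=(\Psi/\G_\mu)^{1/4}$. We obtain $u\in\mathcal S_\nu$ such that, by \eqref{eq:doubling}, $M(R_j)\lesssim\omega(R_j)^2\G_\mu(R_j)=o(\Psi(R_j))$. $\hfill\Box$

\section{Applications to particular gradient terms}
\label{sec:applic}

\subsection*{The case $\Phi=\Phi(s)$}

Let $\lambda$ and $\Lambda$ be constant. Then \eqref{eq:ODE} separates and
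\begin{align}\label{eq:I}
I_\nu(\eps)=\int_0^\nu\frac{\lambda s\,ds}{\Phi(s)+\Lambda\eps},
\end{align}
which proves \eqref{eq:root}. We can now say exactly when the classical linear growth survives.

\begin{corollary}\label{cor:linear}
Let $Z=\{s>0:\Phi(s)=0\}$ and $\nu\geq0$. Every $u\in\mathcal S_\nu$ satisfies $\liminf_{R\to\infty}M(R)/R>0$ if and only if $Z\cap(0,\mu)$ has positive measure for every $\mu>\nu$.
\end{corollary}

\noindent
{\bf Proof.}
Let $\eps=\G_\mu(R)/R^2$, which tends to $0$ by \eqref{eq:doubling}. Dominated convergence in \eqref{eq:I} gives
$$
\Big(\frac{\G_\mu(R)}{R}\Big)^2=\eps I_\mu(\eps)\longrightarrow\frac\lambda\Lambda\int_{Z\cap(0,\mu)}s\,ds.
$$
Now apply Corollary \ref{cor:iff}. $\hfill\Box$\\

For example, let $\Phi(s)=s|s-1|^k$ with $k>1$, and let $\mu>1$. Then $U_\mu(R)\geq R$, but $I_\mu(\eps)\asymp\eps^{1/k-1}$. The optimal rate in $\mathcal S_1$ is therefore
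$$
\G_\mu(R)\asymp R^{(2k-2)/(2k-1)},
$$
and every exponent in $(0,1)$ occurs.

\subsection*{The case $\Phi(s)=Ls|\log s|$}

Let $\lambda$, $\Lambda$ and $L>0$ be constant. For $\mu>1$ we have $f_\mu(t)=\mu^{\exp(-Lt/\lambda)}$, so $U_\mu$ grows linearly.

\begin{corollary}\label{cor:log}
If $u$ is admissible and $u>x_n$ at some point, then
$$
\liminf_{R\to\infty}\frac{M(R)}{\log R}\geq\frac{4\lambda}{L}.
$$
Equality holds for some such $u$.
\end{corollary}

\noindent
{\bf Proof.}
Let $\mu>1$. In \eqref{eq:I} each side of $s=1$ contributes $(\lambda/L+o(1))\log(1/\eps)$, and the rest stays bounded. Thus $m=\G_\mu(R)$ satisfies $m\sim(2\lambda/L)\log(R^2/m)$, whence $\G_\mu(R)\sim(4\lambda/L)\log R$. By \eqref{eq:strict} the hypothesis implies $u\in\mathcal S_1$, and \eqref{eq:translated} gives the inequality. For equality use Theorem \ref{th:upper} with $1<\nu<\mu$, $E=[3,\infty)$ and $\omega=\log R$. $\hfill\Box$\\

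For this $\Phi$, linear growth is proved in \cite{L22} on segments $D(\ell)$ with $\gamma(\ell)$ exponential in $\ell$. No subexponential choice works. Indeed, suppose that $\log(1+\gamma(\ell))=o(\ell)$, and let $E$ consist of the radii $(\ell^2+2\ell\gamma(\ell))^{1/2}$, $\ell=3,4,\dots$. Theorem \ref{th:upper} then gives $u\in\mathcal S_1$ with $\sup_{D(\ell)}u=o(\ell)$ along a sequence.

Let $p\in C^1$ satisfy $1<p^-\leq p(x)\leq p^+<\infty$ and $|Dp|\leq L$. Then $p(x)$-subharmonic functions are viscosity subsolutions of \eqref{eq:extremal} with this $\Phi$, $\lambda=\min\{1,p^--1\}$ and $\Lambda=\max\{1,p^+-1\}$; see \cite[Section 3]{L22}, which builds on \cite{JLP10,J13}. The lower bound in Corollary \ref{cor:log} therefore applies to them. We do not claim that it is optimal in this smaller class.

\subsection*{The case of $\Phi(t,s)$ nondecreasing in $s$}

This case includes $\Phi=C(t)s^k$, $k\geq0$, for any continuous $C\geq0$.

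\begin{corollary}\label{cor:monotone}
Suppose that $\Phi(t,s)$ is nondecreasing in $s$ and that $\kappa$ is nondecreasing. Define $T=T(R)$ by $T\sqrt{\kappa(T)}=R$. If $u$ is as in Theorem \ref{th:lower}, then
$$
M(R)\geq\frac{2}{9\sqrt n}\,U_\nu(T)\qquad\text{for all }R>\bar x_n.
$$
Conversely, for each $R>0$ there is an admissible $u$ with $u\geq U_\nu(x_n)$ near the origin and $M(R)\leq10\,U_\nu(T)$. In particular, $\G_\nu(R)\asymp U_\nu(T(R))$.
\end{corollary}

\noindent
{\bf Proof.}
While $f_{\nu,\eps}>0$, the monotonicity of $\Phi$ gives $(f_\nu-f_{\nu,\eps})'\leq\eps\kappa$. Afterwards the difference is nonincreasing. Hence
$$
I_\nu(\eps)\geq U_\nu(T)-\eps\kappa(T)T^2/2=U_\nu(T)-\eps R^2/2,
$$
and the choice $\eps R^2=\frac23U_\nu(T)$ gives $\G_\nu(R)\geq\frac23U_\nu(T(R))$. For $c\geq1$ we have $T(R/c)\geq T(R)/c$ and $U_\nu(T/c)\geq U_\nu(T)/c$. The lower bound now follows from Theorem \ref{th:lower}.

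For the converse let $\eta=f_\nu(T)$. If $\eta=0$, take $u=U_\nu(x_n)$. Otherwise let $\eps=\eta T/(4R^2)$, put $g=f_\nu+\eta$ on $[0,T]$ and $g(t)=(2\eta-\eps\kappa(T)(t-T))^+$ for $t>T$, and set
$$
w(x)=\int_0^{x_n}g(t)\,dt+\frac\eps2(x_1^2-4R^2).
$$
Then $\M(D^2w)=\lambda g'+\eps\Lambda$ and $|Dw|\geq g$. So $w$ is a subsolution of \eqref{eq:extremal}, by the monotonicity of $\Phi$ for $x_n<T$ and by that of $\kappa$ for $x_n>T$. In $B_{2R}^+$ we have $w\leq2\nu x_n$ and
$$
w\leq\int_0^\infty g=U_\nu(T)+\eta T+\frac{2\eta^2}{\eps\kappa(T)}=U_\nu(T)+9\eta T\leq10\,U_\nu(T).
$$
Also $w\geq U_\nu(T)+\eta T/2$ for $x_n\geq T$. Let $v=\max\{U_\nu(x_n),w\}$ for $x_n\leq T$ and $v=w$ for $x_n>T$, and apply Lemma \ref{le:extend} with $a=2\nu$, $a'=5\nu$ and $b=2$. $\hfill\Box$\\

For constant $\kappa$ we obtain $M(R)\gtrsim U_\nu(R)$, a rate attained by $U_\nu(x_n)$ itself. For $\Phi\equiv0$ and $\kappa(t)=(1+t)^{2a}$, $a>0$, the rate is $R^{1/(1+a)}$, and Corollary \ref{cor:iff} shows that it cannot be improved.

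When $U_\nu$ is bounded, the information lies in the derivative
$$
M'(R)=\liminf_{h\to0^+}\frac{M(R)-M(R-h)}{h}.
$$
The next result puts the conclusion of \cite[Theorem 2.1]{L22} on half-balls. It applies to $\Phi=C(t)s^k$, $k\geq1$, and its proof uses the spherical barrier of \cite{L22} twice.

\begin{proposition}\label{pr:derivative}
Suppose that \eqref{eq:structure} holds with $\Phi(|x|,|p|)$ in place of $\Phi(x_n,|p|)$. Assume that $\Phi(t,s)$ and $\lambda(t)$ are nonincreasing in $t$, that $\Phi(t,s)/s$ is nondecreasing in $s>0$, and that $\kappa\leq\kappa_0$. If $u$ is a subsolution as in Theorem \ref{th:lower}, then
$$
M'(R)\geq\tfrac15\,8^{-n\kappa_0}f_\nu(R)\qquad\text{for all }R>3\bar x_n.
$$
\end{proposition}

\noindent
{\bf Proof.}
Write $f=f_\nu$ and $N=n\kappa_0$. We have $f>0$, since $\Phi(t,s)\leq s\Phi(t,\nu)/\nu$ for $0<s\leq\nu$. For $\gamma,t_0\geq0$ with $t_0+\gamma>0$, and for $0<c\leq1$, put
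$$
g(t)=c\Big(\frac{t_0+\gamma}{t+\gamma}\Big)^Nf(t),\qquad\xi=|x+\gamma e_n|-\gamma,\qquad V=C+\int_{t_0}^\xi g.
$$
Note that $x_n\leq\xi\leq|x|$. The eigenvalues of $D^2V$ are $g'(\xi)<0$ and, $n-1$ times, $g(\xi)/(\xi+\gamma)$. Where $\xi>t_0$ we have $g\leq f$ and $\lambda(x_n)\geq\lambda(\xi)$, so
$$
\M(D^2V)<-\frac{g(\xi)}{f(\xi)}\Phi(\xi,f(\xi))\leq-\Phi(\xi,g(\xi))\leq-\Phi(|x|,|DV|).
$$
For $C\geq0$ we may thus compare $u$ with $V$ as in Lemma \ref{le:comp}.

First take $\gamma=R$, $t_0=0$ and $c=1$ on $\{x_n>0,\ \xi<R/3\}$, which is contained in $B_R^+$. If $M(R)<\int_0^{R/3}g$, comparison with $C=0$ gives $u(\bar x)<U_\nu(\bar x_n)$, which is false. So $C=M(R)-\int_0^{R/3}g$ is nonnegative, and comparison with this $C$ yields
$$
M(R)-M(R/6)\geq\int_{R/6}^{R/3}g\geq c_0\int_{R/6}^Rf,\qquad c_0=\tfrac15\big(\tfrac34\big)^N,
$$
since $f$ is nonincreasing. Next take $\gamma=0$, $t_0=R/6$ and $c=c_0$ on $\{x_n>0,\ R/6<|x|<R\}$. Now $C=M(R)-\int_{R/6}^Rg\geq M(R/6)\geq0$. Comparison gives $M(R)-M(R-h)\geq\int_{R-h}^Rg$ for small $h$. Hence $M'(R)\geq g(R)=c_06^{-N}f(R)$. $\hfill\Box$

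\section{Limits of the characterization}
\label{sec:limits}

Theorem \ref{th:lower} holds for every continuous $\Phi\geq0$, whereas optimality was proved under \eqref{eq:mono} or under monotonicity in $s$. Some condition of this kind is necessary.

\begin{proposition}
Let $\lambda=\Lambda=1$ and
$$
\Phi(t,s)=4(1-t)^+\sqrt{(s-1)^+}+s\big((1-s)^+\big)^2.
$$
Then $\G_2(R)\lesssim R^{2/3}$, but $\liminf_{R\to\infty}M(R)/R>0$ for every $u\in\mathcal S_1$.
\end{proposition}

\noindent
{\bf Proof.}
For $\mu\geq1$ we have $f_\mu(t)=1+((\sqrt{\mu-1}-2t+t^2)^+)^2$ on $[0,1]$, and $f_\mu$ is constant afterwards. Thus $f_{2,\eps}(1)\leq1$ and
$$
I_2(\eps)\leq2+\int_0^1\frac{s\,ds}{s(1-s)^2+\eps}\lesssim\eps^{-1/2},
$$
which gives the first claim. For $\mu>2$ we have $f_\mu(1)>1$, so $I_\mu(\eps)\gtrsim1/\eps$ and $\G_\mu(R)\gtrsim R$. By \eqref{eq:translated} we may therefore assume that $u<U_\mu(x_n)$ in $\R^n_+$ for all $\mu>2$. Then $u\leq U_2(x_n)\leq x_n+1$.

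After a translation, $u(\bar x)\geq U_\nu(\bar x_n)$ with $\nu>1$ and $\bar x'=0$. Let $T>\max\{2,\bar x_n\}$, $\eps=1/(4T^2)$ and $S=f_{\nu,\eps}$. The function $g=1-2\eps t$ satisfies $g'+\Phi(t,g)+\eps<0$ for $t<T$. Hence $S\geq g\geq1/2$ and $H(t)\geq t-1$ on $[0,T]$. Define $V$ by \eqref{eq:V} with $\delta=\eps/n$, and let
$$
\Omega=\{x:0<x_n<T,\ V(x)<H(x_n)+2\}.
$$
Lemma \ref{le:barrier}$(iii)$ shows that $V$ is a strict supersolution in $\Omega$ and that $\Omega\subset B^+_{6\sqrt nT}$. On $\partial\Omega\cap\{x_n<T\}$ we have $u\leq V$, while $u(\bar x)>V(\bar x)$ by \eqref{eq:strict}. By Lemma \ref{le:comp}, $u>V\geq T-1$ at some point of $\partial\Omega$ with $x_n=T$. So $M(6\sqrt nT)\geq T-1$. $\hfill\Box$\\

We do not know the minimal growth for an arbitrary $\Phi(t,s)\geq0$, nor when the dependence on $|x|$ or on $u$ is taken into account. A function $\Phi$ with negative values may be replaced by $\Phi^+$ in Theorem \ref{th:lower}, but this loses the superlinear growth and the blow-up found in \cite{L22,DLO26}. The optimal rate on half-balls in that regime remains open. Finally, the examples in Theorem \ref{th:upper} are small only along a sequence of radii. They settle the question for the lower limit, which is the one considered in \cite{L22}, and say nothing about the upper limit.

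\end{document}
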